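\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27truemm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\st}{\mathsf{t}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\Avg}{\mathbb{E}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
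\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}{Example}[section]

\title[Quadratic twists in the $2$-power cyclotomic tower]
{Ranks of quadratic twists of elliptic curves\\ in the $2$-power cyclotomic tower}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Iwasawa theory at $p=2$, Elliptic curve, Quadratic twists, Goldfeld's conjecture, Selmer group}
\subjclass[2020]{11R23 (Primary), 11G05, 11G40, 11R45}

\begin{document}

\begin{abstract}
Let $E$ be an elliptic curve over $\Q$ with good reduction at $2$ and surjective $2$-adic representation. Every semistable curve that is supersingular at $2$ is of this kind. We prove that $100\%$ of the quadratic twists of $E$ satisfy $E^D(\Q(\mu_{2^\infty}))=E^D(\Q(\mu_8))$, and that their $2^\infty$-Selmer coranks do not grow above $\Q(\mu_8)$. Together with Smith's theorem over $\Q$, this gives the Selmer form of Goldfeld's conjecture in all layers of the cyclotomic $\Z_2$-extension at once: for almost all twists, the corank in every layer is the smallest one that the root numbers allow.
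\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $E$ be an elliptic curve over $\Q$ of conductor $N$. For a square-free integer $D$, write $E^D$ for its twist by $\Q(\sqrt D)$. By theorems of Kato \cite{Kat04} and Rohrlich \cite{Roh84}, the rank of $E^D$ is bounded in the cyclotomic $\Z_2$-extension $\Q_\infty=\bigcup_n\Q_n$, and indeed in $\Q(\mu_{2^\infty})$. Iwasawa theory bounds this rank in terms of $\lambda$-invariants. Their dependence on $D$ was found by Matsuno \cite{Mat08} when $E$ is ordinary at $2$, and by Adachi \cite{Ada26a,Ada26b} when $E$ is supersingular at $2$. Hatley--Ray \cite{HR24} and Adachi used these formulas to control ranks in families of twists.

Those families have density zero, and this cannot be avoided. In the formulas just cited, each prime $\ell\mid D$ of good reduction with even Frobenius trace adds at least $2$ to the $\lambda$-invariant. So the $\lambda$-invariant of a typical twist tends to infinity: its $2$-adic $L$-functions acquire more and more zeros. It is natural to ask whether any of these zeros come from points in the tower. In this paper, we show that for almost all $D$ there are no new points above $\Q(\mu_8)$.

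We assume throughout that
\begin{equation}\tag{H}\label{H}
E\text{ has good reduction at }2,\text{ and }G_\Q\to\GL(T_2E)\text{ is surjective.}
\end{equation}
This holds for all curves of square-free conductor with supersingular reduction at $2$, which are the curves studied in \cite{Ada26a}; see Lemma \ref{lem:surj}. For an abelian number field $F$, the Bloch--Kato Selmer groups satisfy
\begin{equation}\label{eq:corank}
\corank_{\Z_2}\Sel_{2^\infty}(E^D/F)=\sum_{\chi}\dim H^1_f(\Q,V_2E^D\otimes\chi),
\end{equation}
where $\chi$ runs over the $\overline{\Q}_2$-valued characters of $\gal(F/\Q)$. Our main result treats all non-quadratic characters of the tower simultaneously.

\begin{thm}[Theorem \ref{thm:main}]\label{Main_Thm}
Assume \eqref{H}. For all but
\[
O_E\!\left(X\,\frac{(\log\log\log X)^4}{\log\log X}\right)
\]
square-free integers $D$ with $|D|\le X$, the following hold.
\begin{enumerate}
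\item $H^1_f(\Q,V_2E^D\otimes\chi)=0$ for every Dirichlet character $\chi$ whose conductor is a power of $2$ and at least $16$.
\item $E^D(\Q(\mu_{2^\infty}))=E^D(\Q(\mu_8))$.
\end{enumerate}
\end{thm}

\begin{rem}
The number $16$ cannot be lowered. The characters of conductor dividing $8$ are real, and for each of them the root number forces a nonzero Selmer group for a positive proportion of $D$.
\end{rem}

The real characters are covered by the theorem of Smith \cite{Smi22}, \cite[Theorem 1.1]{Smi25} that almost all quadratic twists of an elliptic curve have $2^\infty$-Selmer corank at most one over $\Q$. We obtain the following, where $w$ denotes the root number.

\begin{cor}[Corollary \ref{cor:goldfeld}]\label{Main_Cor1}
Assume \eqref{H}. There is a set of square-free integers $D$ of relative density one such that, for each $D$ in it and every number field $F\subset\Q(\mu_{2^\infty})$,
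\[
\corank_{\Z_2}\Sel_{2^\infty}(E^D/F)=\#\{d\in\{\pm1,\pm2\}\mid \sqrt d\in F,\ w(E^{dD})=-1\}.
\]
\end{cor}

\begin{cor}[Corollary \ref{cor:mod8}]\label{Main_Cor2}
Assume \eqref{H}, and let $D$ run over the square-free integers prime to $N$.
\begin{enumerate}
\item If $N\equiv\pm3\bmod 8$, then for $100\%$ of $D$ the group $\Sel_{2^\infty}(E^D/\Q_n)$ has corank one for all $n\ge1$.
\item If $N\equiv7\bmod8$, then $E^D(\Q(\mu_{2^\infty}))=\{O\}$ for at least $50\%$ of $D$.
\end{enumerate}
\end{cor}

\begin{rem}
The preprint \cite{OAI26} proves that a $2^\infty$-Selmer corank $\le1$ over $\Q$ equals the Mordell--Weil rank. Granting this, the number in Corollary \ref{Main_Cor1} is the rank of $E^D(F)$, and the $2$-primary part of the Tate--Shafarevich group is finite in every layer. We do not use \cite{OAI26} elsewhere. Theorem \ref{Main_Thm} concerns Selmer groups; we prove $L(E^D,\chi,1)\ne0$ only in the range of Proposition \ref{prop:large}.
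\end{rem}

To our knowledge, the rank over $\Q_\infty$ had been determined only in families of twists of density zero, such as those of Deng--Li \cite{DL26}. Even for one fixed non-real $\chi$, we do not know how to deduce Theorem \ref{Main_Thm}~(1) from Smith's theorems, since $T_2E\otimes\Z_2[\chi]$ has extra endomorphisms.

The proof splits at characters of order $(\log\log X)^4$. Above this point, we use the congruences of Mazur--Tate elements behind the formulas of Matsuno and Adachi, together with the vanishing of $\mu$ at $2$. The required non-vanishing of modular symbols modulo $2$ is a special case of recent work of He--Yan \cite{HY26}; we include an elementary proof.

Below this point, we need an estimate that is uniform in $\chi$. We vary many prime factors of $D$ at which $E[2]$ has no local cohomology; such primes were used by Mazur--Rubin \cite{MR10} to keep $2$-Selmer groups fixed. The resulting Selmer groups are described by one skew-Hermitian matrix over a group ring, in the spirit of \cite{MR04,MR05}. We show that the iterated differences of this matrix are governed by Frobenius elements in Heisenberg extensions. The use of such differences on product sets of primes is due to Smith \cite{Smi22}. Central extensions governing first differences appear in work of Smith \cite{Smi16}, Morgan \cite{Mor23} and Morgan--Skorobogatov \cite{MS24}. We add to this the device of lifting one quadratic character to a quartic character. It lets us separate $\chi$ from $\chi^{-1}$ by a computation modulo $2$, even when the two are congruent modulo $2$.

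\subsection*{Organization of the paper}
In \S\ref{sec:MT}, we treat characters of large order. In \S\ref{sec:selmer}, we construct the Selmer matrix and prove the reciprocity law for its differences. In \S\ref{sec:distribution}, we prove a Chebotarev estimate for fields of growing degree, bound the probability that the matrix is singular, and deduce the results above. In \S\ref{sec:example}, we give examples. Implied constants depend at most on $E$.

\section{Characters of large order}\label{sec:MT}

We begin with a criterion for \eqref{H}.

\begin{lem}\label{lem:surj}
Suppose that $E$ has good reduction at $2$ and that $G_\Q\to\GL(E[2])$ is surjective. Suppose also that the minimal discriminant $\Delta$ has odd valuation at some prime $p$ of multiplicative reduction. Then \eqref{H} holds. In particular, it holds if $N$ is square-free and $E$ has good supersingular reduction at $2$.
\end{lem}

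\begin{proof}
By the theory of the Tate curve, the image of inertia at $p$ contains a unipotent element that is nontrivial modulo $2$. Some conjugate of it has a different fixed line modulo $2$. In the basis formed by their fixed vectors, these two elements topologically generate the upper and the lower unipotent group. Hence the image contains $\SL_2(\Z_2)$, and the determinant is surjective.

If $E$ is supersingular at $2$, then by \cite[Proposition 12]{Ser72} the decomposition group at $2$ maps onto $\GL(E[2])$, and inertia has image of order $3$. So $\Q(\sqrt\Delta)$ is a quadratic field unramified at $2$. It ramifies at some odd $p$, and $\ord_p\Delta$ is odd.
\end{proof}

\subsection{Modular symbols modulo $2$}
Let $f=\sum a_nq^n$ be the newform of $E$, and put $\phi(x)=2\pi i\int_{i\infty}^xf(z)\,dz$ for $x\in\mathbb P^1(\Q)$. Fix a sign. The numbers $\phi(x)\pm\phi(-x)$ with $x\in\Gamma_0(N)\infty$ form an infinite cyclic group. Choose a generator $\Omega^\pm$ and put $[x]=(\phi(x)\pm\phi(-x))/\Omega^\pm$. Then $\gamma\mapsto[\gamma x]-[x]$ is a surjective homomorphism $\Gamma_0(N)\to\Z$ that does not depend on $x$. For each prime $p$,
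\begin{equation}\label{eq:hecke}
a_p[x]=\epsilon_p[px]+\sum_{b\bmod p}\Big[\frac{x+b}p\Big],
\end{equation}
where $\epsilon_p=1$ if $p\nmid N$ and $\epsilon_p=0$ otherwise.

An element of order $3$ in $\GL(E[2])$ is a commutator, so there is an odd prime $p\equiv1\bmod N$ with $a_p$ odd. For this $p$, all cusps in \eqref{eq:hecke} are $\Gamma_0(N)$-equivalent, and hence $(a_p-p-1)[x]\in\Z$. Thus $[x]$ is $2$-integral. Let $\varphi(x)\in\F_2$ be its reduction, and let $\Phi(\gamma)=\varphi(\gamma x)-\varphi(x)$. The homomorphism $\Phi$ is nonzero.

\begin{lem}[cf. {\cite[Theorem 1.18]{HY26}}]\label{lem:nonconstant}
Let $n_0\ge1$. Then $\varphi$ is not constant on the set of fractions $b/2^n$ with $b$ odd and $n\in n_0+2\Z_{\ge0}$.
\end{lem}

\begin{proof}
Suppose that it is constant. Let $x=a/c$ be in lowest terms, with $c$ odd and divisible by $N$. Let $g$ be the order of $2$ modulo $c$.

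We first find an odd integer $d\equiv a^{-1}\bmod c$ such that the order of $2$ modulo $d$ is prime to $2g$. This use of Dirichlet's theorem is familiar from the congruence subgroup problem. Let $P$ be the product of the odd primes dividing $3g$. Choose a unit $u$ modulo $cP$ with $u\equiv\pm a^{-1}\bmod c$ and $u\equiv1\bmod3$. We can write $u=u_1u_2$ with $u_1,u_2\not\equiv1$ modulo each prime dividing $P$. Take distinct primes $d_j\equiv u_j\bmod cP$ with $d_j\equiv7\bmod8$. The order of $2$ modulo $d_j$ divides $(d_j-1)/2$, which is prime to $2g$. So $d=\pm d_1d_2$ works.

Given $n\in n_0+2\Z_{\ge0}$, choose $n'\ge n$ with $n'\equiv n\bmod 2g$ and $2^{n'}\equiv1\bmod d$. Put $a'=a+(2^{n'}-1)/d$, so that $a'\equiv2^na\bmod c$. Let $\gamma=\left(\begin{smallmatrix}a&*\\c&d\end{smallmatrix}\right)$ and $\gamma'=\left(\begin{smallmatrix}a'&*\\c&*\end{smallmatrix}\right)$ be elements of $\Gamma_0(N)$. The lower right entry of $\gamma'^{-1}\gamma$ is $2^{n'}$. Hence, for some odd $b$,
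\[
\varphi(x)-\varphi(2^nx)=\Phi(\gamma'^{-1}\gamma)=\varphi(b/2^{n'})-\varphi(0),
\]
and this does not depend on $n$. Comparing $n_0$ with $n_0+2$, we find that $\varphi(4x)=\varphi(x)$ for all $x$ whose denominator is odd and divisible by $N$.

This set of cusps is stable under $\Gamma_0(4N)$. An element of $\Gamma_0(4N)$ changes the function $\varphi(4x)-\varphi(x)$ on $\mathbb P^1(\Q)$ by a constant, so this function is invariant. It therefore vanishes on $\Gamma_0(4N)\infty$. If $2N$ divides the denominator of $x$, it follows that $\varphi(x/2)=\varphi(2x)=\varphi((x+1)/2)$. Then \eqref{eq:hecke} gives $\varphi(2x)=a_2\varphi(x)$.

If $a_2$ is even, then $\varphi$ vanishes on $\Gamma_0(N)\infty$, so $\Phi=0$, a contradiction. If $a_2$ is odd, then the two pullbacks of $\Phi\in H^1(X_0(N),\F_2)$ to $X_0(2N)$ agree. By Ihara's lemma \cite[\S4]{Rib84}, $\Phi$ is trivial on $\Gamma_1(N)$. Then $T_p\Phi=(p+1)\Phi=0$ for all $p\nmid2N$. This is impossible, since $a_p$ is odd for some such $p$.
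\end{proof}

\subsection{Mazur--Tate elements}
Put $\Gamma_n=(\Z/2^{n+2}\Z)^\times/\{\pm1\}$, and write $\sigma_b$ for the class of $b$. We identify $\F_2[\Gamma_n]$ with $\F_2[T]/(T^{2^n})$ by $\sigma_5=1+T$. For odd square-free $D_0>0$, put
\[
\theta_{n,D_0}=\sum_{b\in(\Z/2^{n+2}D_0\Z)^\times/\{\pm1\}}\varphi\Big(\frac b{2^{n+2}D_0}\Big)\sigma_b,\qquad\theta_n=\theta_{n,1}.
\]
For an odd prime $p$, let $n_p=\ord_2((p^2-1)/8)$.

\begin{prop}\label{prop:large}
There is a constant $C_E$ with the following property. Let $D$ be square-free, and let $\chi$ have conductor $2^{n+2}$, where
\[
2^n>C_E+12\sum_{p\mid D,\ p\ne2}2^{n_p}.
\]
Then $L(E^D,\chi,1)\ne0$ and $H^1_f(\Q,V_2E^D\otimes\chi)=0$.
\end{prop}

\begin{proof}
From \eqref{eq:hecke} we get, for $n\ge1$, the usual relations
\begin{align}
\theta_{n+1}&\equiv a_2\theta_n+T^{2^{n-1}}\theta_{n-1}\bmod T^{2^n},\label{eq:three}\\
\theta_{n,D_0}&=\theta_n\prod_{p\mid D_0}(a_p+\sigma_p+\epsilon_p\sigma_p^{-1}).\label{eq:euler}
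\end{align}
We claim that $\ord_T\theta_n\le2^n/3+O(1)$ for large $n$.

Suppose that $a_2$ is even. By Lemma \ref{lem:nonconstant}, $\theta_n\ne0$ for some $n$ of each parity. By \eqref{eq:three}, $\ord_T\theta_{n+2}=2^n+\ord_T\theta_n$ whenever $\theta_n\ne0$. This gives the claim.

Suppose that $a_2$ is odd. If $\ord_T\theta_n<2^{n-1}$ for some $n\ge1$, then \eqref{eq:three} shows that $\ord_T\theta_n$ is constant from then on. Otherwise \eqref{eq:three} gives $\theta_n=T^{2^{n-1}}\theta_{n-1}$ for all $n\ge1$. This says that $\varphi(b/2^{n+2})=\varphi(b/2^{n+1})=\dots=\varphi(1/4)$ for odd $b$, contrary to Lemma \ref{lem:nonconstant}. The claim follows.

Since $\sigma_p-1$ is a unit times $T^{2^{n_p}}$, the factor at $p$ in \eqref{eq:euler} divides $T^{2^{n_p+1}}$. This is the computation made in \cite[\S3]{Ada26a}. Let $D_0$ be the odd part of $|D|$. For a suitable $C_E\ge2$, our hypothesis now gives $\ord_T\theta_{n,D_0}<2^{n-1}$ for both signs.

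Let $\chi'$ be the product of $\chi$ and the character of $\Q(\sqrt D)$. It is primitive of conductor $2^{n+2}D_0$, and it is congruent modulo $2$ to a faithful character $\chi_0$ of $\Gamma_n$. Take the sign to be $\chi'(-1)$. By Birch's formula \cite[\S I.8]{MTT86}, the sum
\[
\sum_{b\in(\Z/2^{n+2}D_0\Z)^\times/\{\pm1\}}\chi'(b)\Big[\frac b{2^{n+2}D_0}\Big]
\]
is a nonzero multiple of $L(f,\overline{\chi'},1)$. Modulo $2$ it equals $\chi_0(\theta_{n,D_0})$, which is nonzero because $\Z_2[\chi_0]/2\cong\F_2[T]/(T^{2^{n-1}})$. The same applies to $\overline\chi$. Kato's theorem \cite[Corollary 14.3]{Kat04}, that the Selmer group of a Dirichlet twist with nonzero central value is finite, completes the proof.
\end{proof}

\section{Selmer groups for quadratic twists}\label{sec:selmer}

Fix a character $\chi$ of conductor $2^{n+2}$ with $n\ge2$; it has order $2^n$. Let $\zeta$ be a root of unity of order $2^n$, and put
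\[
K=\Q_2(\zeta),\qquad\cO=\Z_2[\zeta],\qquad\varpi=\zeta-1,\qquad\st=2^{1-n}\mathrm{Tr}_{K/\Q_2}.
\]
A bar denotes the involution $\zeta\mapsto\zeta^{-1}$, and $*$ denotes the conjugate transpose. We have $\st(\bar c)=\st(c)$, and $(c,c')\mapsto\st(cc')$ is a perfect $\Z_2$-valued pairing on $\cO$. A vector is \emph{primitive} if it is nonzero modulo $\varpi$.

Put $T_d=T_2E^d\otimes\cO(\chi)$ and $V_d=T_d[1/2]$. We call $d$ \emph{$\chi$-exceptional} if $H^1_f(\Q,V_d)\ne0$.

\subsection{The Selmer matrix}
A prime $\ell$ is \emph{admissible} if $\ell\nmid N$, $\ell\equiv1\bmod4$ and $a_\ell$ is odd. Then $\Frob_\ell$ has order $3$ on $E[2]$. Hence a finite module whose composition factors are all $E[2]$ has no cohomology over $\Q_\ell$. The admissible primes form a Chebotarev set of positive density. For each of them, fix a surjective character $\eta_\ell:G_\Q\to\Z/4\Z$ of conductor $\ell$. Its reduction $\varepsilon_\ell$ modulo $2$ is the character of $\Q(\sqrt\ell)$.

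Fix a square-free integer $m$ and an integer $h\ge2$. Put $M=h+1$, and let $\Sigma$ be the set of places dividing $2Nm\infty$. A \emph{cell} is a product $Y=Y_1\times\dots\times Y_h$ of disjoint, finite, nonempty sets of admissible primes not dividing $m$, such that all the characters
\begin{equation}\label{eq:chars}
\eta_\ell-\eta_{\ell'}\quad(\ell,\ell'\in Y_1),\qquad\varepsilon_\ell-\varepsilon_{\ell'}\quad(\ell,\ell'\in Y_j,\ j\ge2)
\end{equation}
are locally trivial at every place in $\Sigma$. For $x\in Y$, put $d(x)=mx_1\cdots x_h$.

Fix a cell $Y$ and a point $o\in Y$. Let $F_Y$ be the field cut out by the characters \eqref{eq:chars}, and put
\[
G=\gal(F_Y/\Q),\qquad R=(\cO/2^M)[G],\qquad\bT=T_{d(o)}\otimes_\cO R,
\]
where $G_\Q$ acts on $R$ through $G$. The ring $R$ is local and self-injective, with residue field $\F_2$. Extend the bar to $R$ by inverting the elements of $G$. The Weil pairing extends to a perfect, Galois-equivariant, skew-Hermitian pairing $\langle\ ,\ \rangle:\bT\times\bT\to R(1)$, which is linear in the first variable.

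For $x\in Y$, the character of $\Q(\sqrt{d(x)d(o)})$ factors through $G$. It defines a ring homomorphism $R\to\cO/2^M$, which carries $\bT$ to $T_{d(x)}/2^M$. We call this \emph{specialization at $x$}.

For $v\in\Sigma$, let $\mathcal F_v$ be the image of $H^1_f(\Q_v,T_{d(o)})$ in $H^1(\Q_v,T_{d(o)}/2^M)$. Since $v$ splits completely in $F_Y$, we may take $\mathcal F_v\otimes\Z[G]$ as the local condition for $\bT$ at $v$. At the primes of $\bigcup Y_j$ there is no cohomology. At all other primes we take the unramified condition.

The image of $H^1_f(\Q_v,T_d)$ in $H^1(\Q_v,T_d/\varpi^j)$ equals the inverse image of $H^1_f(\Q_v,V_d/T_d)$. Moreover, $H^1_f(\Q_v,T_d)$ and $H^1_f(\Q_v,V_d/T_d)$ are exact annihilators of each other; see \cite[\S3]{BK90} and \cite[\S\S1.3--1.4]{Rub00}. It follows that our local conditions are self-dual. So are their specializations, and so are their inverse images in the cohomology of the socle $E[2]\subset\bT$.

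Every nontrivial character of $\gal(F_Y(\sqrt{d(o)})/\Q)$ ramifies at a prime of $\bigcup Y_j$. So this field is linearly disjoint from $\Q(E[2^\infty])$. Put
\[
\mathcal K=F_Y\big(\sqrt{d(o)},\,E[2^M],\,\mu_{2^{M+n+2}}\big).
\]
By \eqref{H}, $\gal(\mathcal K/\Q)$ has a normal subgroup $\SL_2(\Z/2^M)$ that acts on $\bT=Rt_1\oplus Rt_2$ in the standard way. Here $t_1,t_2$ is a basis of $T_2E$. A prime outside $\Sigma\cup\bigcup Y_j$ is \emph{auxiliary} if its Frobenius in $\gal(\mathcal K/\Q)$ is conjugate to $\tau=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. We then choose the decomposition group so that the Frobenius is $\tau$.

\begin{lem}\label{lem:aux}
Every nonzero $y\in H^1(\Q,E[2])$ has nonzero localization at some auxiliary prime.
\end{lem}

\begin{proof}
Suppose not. By the Chebotarev density theorem, $y(g)\in(g-1)E[2]$ whenever the image of $g$ in $\gal(\mathcal K/\Q)$ is conjugate to $\tau$. Hence $y(G_{\mathcal K})$ lies in a line. Being $G_\Q$-stable, it is zero, so $y$ comes from $\gal(\mathcal K/\Q)$.

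Let $\tau'=\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$, a conjugate of $\tau$. The map $E[2]\to(\tau-1)E[2]\oplus(\tau'-1)E[2]$ is bijective. So after subtracting a coboundary, $y$ vanishes on $\langle\tau,\tau'\rangle=\SL_2(\Z/2^M)$. This normal subgroup has no nonzero fixed vector, and inflation--restriction gives $y=0$.
\end{proof}

Let $G_\Sigma$ be the Galois group of the maximal extension of $\Q$ unramified outside $\Sigma$. By class field theory, $\dim H^1(G_\Sigma,E[2])\ll\#\Sigma$. By Lemma \ref{lem:aux}, we can fix auxiliary primes $q_1,\dots,q_s$ with $s\ll\#\Sigma$ such that $H^1(G_\Sigma,E[2])$ injects into $\bigoplus_lH^1(\Q_{q_l},E[2])$. We need no bound on the size of the $q_l$. Let $e_1,\dots,e_s$ be the standard basis of $R^s$.

\begin{prop}\label{prop:matrix}
There exist coordinates $(\alpha,\beta):\bigoplus_lH^1(\Q_{q_l},\bT)\cong R^s\oplus R^s$ defined over $\cO/2^M$, classes $\by_1,\dots,\by_s\in H^1(\Q,\bT)$, and a matrix $\bA\in M_s(R)$ with $\bA^*=-\bA$, with the following properties.
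\begin{enumerate}
\item The sum of the local Tate pairings is $\beta'^*\alpha+\alpha'^*\beta$. The value of a class on a fixed generator of tame inertia at $q_l$ is $\beta_lt_1$.
\item Each $\by_i$ satisfies the local conditions away from $q_1,\dots,q_s$, and its coordinates are $(e_i,\bA e_i)$.
\item Let $A(x)\in M_s(\cO/2^M)$ be the specialization of $\bA$ at $x\in Y$. If $d(x)$ is $\chi$-exceptional, then $A(x)$ annihilates a primitive vector.
\end{enumerate}
The reduction of $A(x)$ modulo $2$ does not depend on $x$.
\end{prop}

\begin{proof}
Let $q$ be auxiliary. A class in $H^1(\Q_q,\bT)$ is given by its value on Frobenius, in $\bT/Rt_1$, and its value on a generator of tame inertia, in $Rt_1$. The unramified classes are isotropic. So are the classes with values in $Rt_1$, because $\langle t_1,t_1\rangle=0$. After scaling the first coordinate by a unit of $\Z/2^M$, local duality gives coordinates as in (1).

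Let $S\subset H^1(\Q,\bT)$ be the group of classes satisfying the local conditions away from the $q_l$. Define $\overline S\subset H^1(\Q,E[2])$ in the same way. No subquotient of $\bT$ has a nonzero $G_\Q$-invariant, so $\overline S$ is the socle of $S$ (cf. \cite[Lemma 3.5.3]{MR04}). By the choice of the $q_l$, the group $\overline S$ injects into $\F_2^{2s}$, and hence $S$ injects into $R^{2s}$.

By Poitou--Tate duality, both images are their own orthogonal complements. Thus $\dim\overline S=s$ and $\#S=\#R^s$. A module with socle of dimension $s$ embeds in the injective module $R^s$, so $S\cong R^s$. Being injective, $S$ is a direct summand of $R^{2s}$. Its reduction $S_0\subset\F_2^{2s}$ modulo the maximal ideal is isotropic of dimension $s$.

On $\beta(S_0)$, the rule $(\beta,\beta')\mapsto\alpha\cdot\beta'$ gives a well-defined symmetric bilinear form. Choose a symmetric integer matrix $\Xi$ such that $(\alpha-\Xi\beta)\cdot\beta'$ is nondegenerate on $\beta(S_0)$. Then $\alpha-\Xi\beta$ is injective on $S_0$. Since $n\ge2$, we have $\sqrt{-1}\in\cO$, and $\sqrt{-1}\,\Xi$ is skew-Hermitian. Replace $\alpha$ by $\alpha-\sqrt{-1}\,\Xi\beta$. This preserves (1) and makes $\alpha:S\to R^s$ an isomorphism. Now (2) defines $\by_i$ and $\bA$, and the isotropy of $S$ gives $\bA^*=-\bA$.

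The same argument shows that the analogue $S_x$ of $S$ for $T_{d(x)}/2^M$ has order $\#(\cO/2^M)^s$. So the specializations of the $\by_i$ form a basis of $S_x$. Suppose that $d(x)$ is $\chi$-exceptional. Then $H^1_f(\Q,T_{d(x)})$ is a nonzero saturated submodule of the torsion-free module $H^1(\Q,T_{d(x)})$. It gives a primitive element of $S_x$ with $\beta=0$, which proves (3). The last assertion holds because all specializations agree modulo $2$.
\end{proof}

\subsection{A reciprocity law for the Selmer matrix}
Let $2\le a\le h$. Fix $x\in Y$, and fix $x'_j\in Y_j\setminus\{x_j\}$ for each $j<a$. For $\omega\in\{0,1\}^{a-1}$ and $\ell\in Y_a$, define a point $x(\omega,\ell)\in Y$ as follows: start from $x$, replace $x_j$ by $x_j'$ whenever $\omega_j=1$, and replace $x_a$ by $\ell$. Put
\[
\partial A(\ell)=\sum_\omega(-1)^{|\omega|}A(x(\omega,\ell)),\qquad b_0=\prod_{j<a}x_jx'_j.
\]

\begin{prop}\label{prop:reciprocity}
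Assume that $A(x(\omega,x_a))$ does not depend on $\omega$. Let $Z\in M_s(\cO/2)$ satisfy
\begin{equation}\label{eq:Z}
Z\ne0,\qquad Z^*=Z,\qquad A(x)Z=0,
\end{equation}
and let $\|Z\|$ be the order of its image. Then there exist a Galois extension $L/\Q$, a class function $\xi:\gal(L/\Q)\to\{0,\pm1\}$ and a divisor $b$ of $b_0$ with the following properties.
\begin{enumerate}
\item $L$ is unramified outside $2Nmb_0\infty$, and $[L:\Q]\le12\cdot2^{n+a}\|Z\|^{2^{a+1}}$.
\item There is a commutator $z\in\gal(L/\Q)$ with $\xi(zg)=-\xi(g)$ for all $g$. For $p\nmid2Nmb_0$, we have $\xi(\Frob_p)\ne0$ if and only if $a_p$ is odd.
\item For each $\ell\in Y_a\setminus\{x_a\}$ there is a matrix $F(\ell)\in M_s(\cO/2^M)$ such that
\[
\partial A(\ell)=-2^a\big(F(\ell)-F(\ell)^*\big),\qquad(-1)^{\st(\tr ZF(\ell))}=\pm\Big(\frac b\ell\Big)\xi(\Frob_\ell).
\]
The sign does not depend on $\ell$.
\end{enumerate}
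\end{prop}

\begin{proof}
\emph{Step 1: the matrix $F(\ell)$.}
Let $C=\langle\sigma_1\rangle\times\dots\times\langle\sigma_a\rangle$, where $\sigma_1$ has order $4$ and the other $\sigma_j$ have order $2$. Put $x_a'=\ell$, and map $G$ onto $C$ by
\[
\sigma_1^{\eta_{x_1'}-\eta_{x_1}}\prod_{j=2}^a\sigma_j^{\varepsilon_{x_j'}-\varepsilon_{x_j}}.
\]
Multiply this map by the sign character of $\Q(\sqrt{d(x)d(o)})$. We obtain a ring homomorphism $R\to(\cO/2^M)[C]$ that commutes with the bar.

Write $\sum_{\gamma\in C}F_\gamma\gamma$ for the image of $\bA$, so that $F_{\gamma^{-1}}=-F_\gamma^*$. The matrices $A(x(\omega,x_a))$ and $A(x(\omega,\ell))$ are its values at $\sigma_j=\pm1$. Put $\gamma_0=\sigma_1\cdots\sigma_{a-1}$ and $F(\ell)=F_{\gamma_0\sigma_a}$. The alternating sum of the $2^a$ values is
\[
\partial A(x_a)-\partial A(\ell)=2^a\big(F_{\gamma_0\sigma_a}+F_{\gamma_0^{-1}\sigma_a}\big)=2^a\big(F(\ell)-F(\ell)^*\big).
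\]
Since $\partial A(x_a)=0$, this is the first formula in (3).

From now on we work modulo $2$. Let $R'=(\cO/2)[\langle\sigma_1,\dots,\sigma_{a-1}\rangle]$ and $W=\bT\otimes_RR'$. Let $\bA'\in M_s(R')$ be the image of $\bA$ under $\sigma_a\mapsto1$. Our hypothesis, Fourier inversion on $(\Z/2)^{a-1}$, and the inequality $M\ge a$ give
\begin{equation}\label{eq:face}
\bA'\equiv A(x)\bmod(\sigma_1^2-1).
\end{equation}
Fix cocycles representing the $\by_i$. The image of $(\by_1,\dots,\by_s)$ has the form $y+(\sigma_a-1)u$, where $y$ and $u$ are $1$-cochains with values in $W^s$. Here $y$ does not depend on $\ell$. With $\varepsilon=\varepsilon_\ell-\varepsilon_{x_a}$, the cocycle relation reads
\begin{equation}\label{eq:du}
dy=0,\qquad du=\varepsilon\cup y.
\end{equation}

\emph{Step 2: a Heisenberg group.}
On $W^s$, consider the $R'$-valued Hermitian form
\[
B(w,w')=\sum_{i,j}Z_{ij}\langle w_i,w'_j\rangle.
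\]
Let $\cV$ be the quotient of $W^s$ by the radical of $B$, so that $\#\cV=\|Z\|^{2^{a+1}}$. Let $\Theta(w,w')\in\F_2$ be the image under $\st$ of the coefficient of $\gamma_0$ in $B(w,w')$. This is a Galois-invariant bilinear form on $\cV$. We use it to form cup products of $\cV$-valued cochains.

Since $B$ is Hermitian, $\Theta(w',w)$ is obtained in the same way from the coefficient of $\gamma_0^{-1}=\sigma_1^2\gamma_0$ in $B(w,w')$. This has two consequences. First, $\Theta$ is not symmetric, because $Z\ne0$ and $\gamma_0\ne\gamma_0^{-1}$. This is where the quartic character is used. Second, put $\cN=(\sigma_1^2-1)\cV$. Then
\begin{equation}\label{eq:N}
\Theta(\nu,w)=\Theta(w,\nu),\qquad\Theta(\nu,\nu')=0\qquad(\nu,\nu'\in\cN,\ w\in\cV).
\end{equation}
The value of $y$ on the generator of tame inertia at $q_l$ is $(\bA'_{li}t_1)_i$. By \eqref{eq:face} and $A(x)Z=0$, its image in $\cV$ lies in $\cN$.

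Let $\cH=\cV\times\F_2$, with the group law $(w,c)(w',c')=(w+w',\,c+c'+\Theta(w,w'))$. By \eqref{eq:N}, $\cN\times\{0\}$ is a central, Galois-stable subgroup. Let $L_0$ be the splitting field of $W$. It has degree at most $6\cdot2^{n+a}$ and is unramified outside $2Nb_0\infty$. Put
\[
\Pi=(\cH/\cN)\rtimes\gal(L_0/\Q),
\]
and let $z\in\Pi$ be the central element $(0,1)$ of $\cH/\cN$.

Suppose that $g\in\gal(L_0/\Q)$ has order $3$ on $E[2]$. Then $g-1$ is invertible on $\cV$ and on $\cV/\cN$. So $((w,c),g)\in\Pi$ is conjugate under $\cH/\cN$ to exactly one element $((0,c'),g)$, and a direct computation gives
\begin{equation}\label{eq:xi}
c'=c+\Theta((g-1)^{-1}w,w).
\end{equation}
Define $\xi=(-1)^{c'}$ on these elements, and $\xi=0$ on all others. This is a class function on $\Pi$, and multiplication by $z$ changes its sign.

\emph{Step 3: the field $L$.}
We check that $y\cup y\in H^2(\Q,\F_2)$ is locally trivial. At places in $\Sigma$, this follows from the isotropy of the local conditions. At primes of $\bigcup Y_j$, the class of $y$ vanishes. At $q_l$, the class of $y$ is the sum of an unramified class and a class with values in $\cN$. Each of the two has square zero, and the cross terms cancel by \eqref{eq:N}. At all other primes $y$ is unramified.

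By the Hasse principle for the Brauer group, $y\cup y=dc$ for a $1$-cochain $c$. Then $g\mapsto((y(g),c(g)),g)$ is a homomorphism $G_\Q\to\cH\rtimes\gal(L_0/\Q)$. For $p\nmid2Nmb_0$, the cocycle $y$ maps the inertia group at $p$ into $\cN$, so $c$ restricts to a homomorphism on it. After adding finitely many quadratic characters of prime conductor to $c$, we may assume that all these restrictions vanish. Let $L$ be the field cut out by the resulting map $G_\Q\to\Pi$. It satisfies (1). Note that $L$ is unramified at the auxiliary primes.

We claim that $y(G_{L_0})=W^s$. The $\F_2$-algebra generated by $G_\Q$ in $\mathrm{End}(W)$ is $M_2(R')$. Indeed, $\SL_2(\Z/2^M)$ generates $M_2(\F_2)$, and $G_\Q$ maps onto $\langle\zeta\rangle\times\langle\sigma_1,\dots,\sigma_{a-1}\rangle$. If the submodule $y(G_{L_0})$ were proper, then some nonempty sum of the $\by_i$ would reduce to a class in $H^1(\Q,E[2])$ that dies over $L_0$. That class is nonzero by Proposition \ref{prop:matrix}~(2). But $H^1(\gal(L_0/\Q),E[2])=0$, because $\gal(L_0/\Q)$ has a normal subgroup of order $3$ with no nonzero fixed vector. This proves the claim.

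As $\Theta$ is not symmetric, it follows that $z$ is the commutator of the images of two elements of $G_{L_0}$. This proves (2).

\emph{Step 4: the sum of the local invariants.}
By \eqref{eq:du}, $\Omega=u\cup y+\varepsilon\cup c$ is a $2$-cocycle with values in $\F_2$. We compute its local invariants, regarded as elements of $\F_2$.

At $v\in\Sigma$ we have $\varepsilon=0$. Both $u$ and $y$ are then cocycles satisfying the local condition, so the invariant is $0$. It is also $0$ at the primes outside $\Sigma\cup\bigcup Y_j\cup\{q_1,\dots,q_s\}$, where all the cochains are unramified.

At the auxiliary primes we again have $\varepsilon=0$. Let $\mathbf F\in M_s(R')$ be the coefficient of $\sigma_a$ in the image of $\bA$. The coordinates of $u_i$ are $(0,\mathbf Fe_i)$, and those of $y_j$ are $(e_j,\bA'e_j)$. Their pairing is $\mathbf F_{ji}$. So the auxiliary primes contribute $\st(\tr ZF(\ell))$ in total.

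At $v\in\bigcup Y_j$, the cocycle $y+(\sigma_a-1)u$ is the coboundary of some $w+(\sigma_a-1)w'$. That is, $y=dw$ and $u=dw'+\varepsilon\cup w$. Hence $\Omega$ is locally cohomologous to $\varepsilon\cup c_v$, where
\[
c_v=c+w\cup y.
\]
This $c_v$ is a character of $G_{\Q_v}$. It does not depend on $\ell$, and it is unramified if $v\nmid b_0$. There are three cases.
\begin{itemize}
\item If $v\in\{x_a,\ell\}$, then $\varepsilon$ is ramified and the invariant is $c_v(\Frob_v)$. By \eqref{eq:xi}, $(-1)^{c_v(\Frob_v)}=\xi(\Frob_v)$.
\item If $c_v$ is ramified, then $\varepsilon$ is unramified and the invariant is $\varepsilon(\Frob_v)$. We have $(-1)^{\varepsilon(\Frob_v)}=\big(\frac{x_a}v\big)\big(\frac v\ell\big)$.
\item Otherwise both characters are unramified and the invariant is $0$.
\end{itemize}
Let $b$ be the product of the primes in the second case. The invariants of $\Omega$ add up to zero, and this gives the second formula in (3).
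\end{proof}

\section{Distribution of ranks in the tower}\label{sec:distribution}

Let $X$ be large, and put $r=\log\log X$. Let $h$ be the largest integer with $2^h\le r/(\log r)^2$. A \emph{basic interval} is an interval $(H,(1+1/h)H]$, with $H$ a power of $1+1/h$, that is contained in
\[
\big[\exp((\log X)^{0.9}),\ \exp((\log X)^{0.95})\big].
\]

\subsection{A Chebotarev estimate}
The next result is a variant of the averaged Chebotarev theorem of Lemke Oliver--Smith \cite{LS24}. We follow their method, including the use of high powers, which they credit to Friedlander--Iwaniec. We give the proof because our degrees grow with $X$. Sums over Frobenius elements omit the ramified primes.

\begin{prop}\label{prop:cheb}
There is a set $\fB$ of primes not dividing $2N$, with
\[
\#\fB\le\exp((\log X)^{0.27}),\qquad\sum_{p\in\fB}\frac1p\ll\frac1r,
\]
for which the following holds. Let $L/\Q$ be Galois of degree at most $\exp(r/\sqrt{\log r})$. Suppose that it is ramified at no more than $r^2$ primes, all at most $X$ and none in $\fB$. Let $\xi$ be a class function on $\gal(L/\Q)$ of mean zero with $|\xi|\le1$. Then, for every basic interval $J$ with left endpoint $H$,
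\[
\Big|\sum_{p\in J}\xi(\Frob_p)\Big|\le H\exp(-(\log X)^{0.04}).
\]
\end{prop}

\begin{proof}
Put $d=\exp(r/\sqrt{\log r})=(\log X)^{o(1)}$ and $\eta=\exp(-(\log X)^{0.05})$. Consider the Galois fields $L\ne\Q$ of degree at most $d$ that are ramified at no more than $r^2$ primes, all at most $X$. Their discriminants satisfy $\log|\Delta_L|\le(\log X)^{1+o(1)}$.

Call a character of $\gal(L/\Q)$ \emph{special} if it is induced from a linear character of a subgroup and all its irreducible constituents are faithful. By \cite[Theorem 1.3]{LS24}, every faithful irreducible character is a rational linear combination of special characters. By Cramer's rule, the absolute values of the coefficients can be taken to have sum at most $d^{d+1}$. Call $L$ \emph{bad} if $|\sum_{p\le H}\vartheta(\Frob_p)|\ge2\eta H$ for some special $\vartheta$ and some endpoint $H$ of a basic interval.

Fix $H$. Let $L_1,\dots,L_k$ be distinct fields that are bad for this $H$, with characters $\vartheta_1,\dots,\vartheta_k$. Let $g_i$ be the completely multiplicative function with $g_i(p)=\vartheta_i(\Frob_p)$ if $p>d^8$ is unramified in $L_i$, and $g_i(p)=0$ otherwise. Then $|\sum_{p\le H}g_i(p)|\ge\eta H$. Put $j=\lceil(\log X)^{1.1}/\log H\rceil$ and $U=H^j$, and set
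\[
S_{ii'}=\sum_{\nu\ge1}g_i(\nu)\overline{g_{i'}(\nu)}e^{-\nu/U}.
\]
Comparison with $\zeta_\Q(1+1/\log U)^{2d^2}$ gives $S_{ii}\le U\exp((\log X)^{o(1)})$.

Let $i\ne i'$. Then $\vartheta_i$ and $\vartheta_{i'}$ have no common constituent as characters of $G_\Q$. By Mackey's formula, the Artin $L$-function of $\vartheta_i\overline{\vartheta_{i'}}$ is a product of $L$-functions of nontrivial Hecke characters. It is therefore entire. Its degree is at most $d^2$, and its conductor is at most $\exp((\log X)^{1+o(1)})$. The Dirichlet series of $g_i\overline{g_{i'}}$ is this function times an Euler product that is holomorphic and bounded by $\exp((\log X)^{o(1)})$ for real part $\ge3/4$. Mellin inversion and the convexity bound on that line give
\[
|S_{ii'}|\le U^{3/4}\exp((\log X)^{1+o(1)})\le U^{4/5}.
\]

Now $(\sum_{p\le H}g_i(p))^j=\sum_{\nu\le U}c_\nu g_i(\nu)$, where the $c_\nu$ do not depend on $i$ and $\sum c_\nu^2\le j!\,U$. Multiply by suitable numbers of modulus one, sum over $i$, and apply the Cauchy--Schwarz inequality. We obtain
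\[
k^2\eta^{2j}U^2\le3\,j!\,U\big(kU\exp((\log X)^{o(1)})+k^2U^{4/5}\big).
\]
As $j\le2(\log X)^{0.2}$, this gives $k\le\exp((\log X)^{0.25+o(1)})$. There are $O(\log X)$ endpoints, so there are at most $\exp((\log X)^{0.26})$ bad fields. Put into $\fB$ every prime larger than $\exp((\log X)^{0.3})$ that ramifies in a bad field.

By the Landau--Page theorem, at most one primitive real character of conductor $\le\exp((\log X)^{0.31})$ has a real zero larger than $1-(\log X)^{-1/2}$. If it exists, then by Siegel's theorem its conductor exceeds $\log X$. The largest prime factor of that conductor is then $\gg r$, and we add it to $\fB$. The set $\fB$ has the required size and reciprocal sum.

Let $L$ and $\xi$ be as in the statement. Write $\xi$ as a combination of at most $d$ nontrivial irreducible characters $\rho$, with coefficients of modulus at most $1$. Each $\rho$ is a faithful character of some subfield $L'\ne\Q$. If $L'$ ramifies at a prime larger than $\exp((\log X)^{0.3})$, then $L'$ is not bad. Hence $|\sum_{p\le H}\rho(\Frob_p)|\le2d^{d+1}\eta H$ for every endpoint $H$.

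Otherwise $\log|\Delta_{L'}|\le(\log X)^{0.31}$, so $\log H\ge10d(\log|\Delta_{L'}|)^2$. In this range, \cite[Theorem 1.3]{LO77} gives the Chebotarev theorem for $L'$ with error
\[
O\big(H^{\beta_0}+H\exp(-c\sqrt{d^{-1}\log H})\big),
\]
where $c>0$ is absolute and $\beta_0$ is the possible exceptional zero. That zero is real and simple, so it belongs to a quadratic subfield of $L'$ \cite[Theorem 3]{Sta74}. By the choice of $\fB$, we have $\beta_0\le1-(\log X)^{-1/2}$. In both cases the required bound follows.
\end{proof}

\subsection{The probability that the Selmer matrix is singular}
Let $\chi$ be as in \S\ref{sec:selmer}, with $2^n\le r^4$. Call a square-free integer $m$ \emph{regular} if $|m|\le X$ and $m$ has at most $2r$ prime factors, none of them in $\fB$.

Fix a regular $m$ and distinct basic intervals $J_1,\dots,J_h$, with left endpoints $H_1,\dots,H_h$. Let $P_j$ be the set of admissible primes in $J_j$ that are not in $\fB$ and do not divide $m$. The Chebotarev theorem for the fixed field $\Q(E[2],\sqrt{-1})$, with its classical error term, gives $\#P_j\ge H_j/(\log X)^2$.

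The product $\prod P_j$ is the disjoint union of its maximal cells. Call such a cell $Y$ \emph{large} if $\#Y_j\ge e^{-r^2}\#P_j$ for all $j$. Each $P_j$ is divided into at most $32^{\#\Sigma}=e^{O(r)}$ classes. So the cells that are not large cover a proportion $O(e^{-r})$ of $\prod P_j$.

For a large cell, let $A(x)$ be as in Proposition \ref{prop:matrix}. Since $s\ll r$, we have
\begin{equation}\label{eq:size}
\#M_s(\cO/2^M)\le\exp(r^7).
\end{equation}
The symbol $\Avg$ denotes an average.

\begin{lem}\label{lem:cancel}
Let $Y$ be a large cell and let $2\le a\le h$. Let $Z$ satisfy \eqref{eq:Z} and $\|Z\|\le2^{4h}$. Let $\Psi$ be a complex character of the additive group $M_s(\cO/2^M)$ such that
\[
\Psi(2^a(F-F^*))=(-1)^{\st(\tr ZF)}\quad\text{for all }F.
\]
Then $|\Avg_{x\in Y}\Psi(A(x))|\le\exp(-(\log X)^{0.02})$.
\end{lem}

\begin{proof}
The condition $A(x)Z=0$ does not depend on $x$. Fix the coordinates $x_j$ with $j>a$, and fix a base point $x_a\in Y_a$. Color each $(x_1,\dots,x_{a-1})$ by the matrix $A(x_1,\dots,x_h)$. By \eqref{eq:size}, there are at most $\exp(r^7)$ colors. Let $\mathbf 1$ be the indicator function of one color, and put
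\[
I=\Avg_{\ell\in Y_a}\ \Avg_{x_1,\dots,x_{a-1}}\mathbf 1(x_1,\dots,x_{a-1})\,\Psi\big(A(x_1,\dots,x_{a-1},\ell,x_{a+1},\dots,x_h)\big).
\]
Apply H\"older's inequality in $\ell$, and then the Cauchy--Schwarz inequality once in each of the other $a-1$ variables. This gives
\[
|I|^{2^{a-1}}\le\Avg_{x_j,x'_j\in Y_j\ (j<a)}\mathbf 1'\cdot\Big|\Avg_{\ell\in Y_a}\Psi(\partial A(\ell))\Big|,
\]
where $\mathbf 1'$ indicates that all $2^{a-1}$ points formed from the $x_j$ and $x_j'$ have the chosen color.

The choices with $x_j=x_j'$ for some $j$ contribute at most $h/\min_j\#Y_j$. To all other choices with $\mathbf 1'=1$ we apply Proposition \ref{prop:reciprocity}. It gives $\Psi(\partial A(\ell))=\pm(\frac b\ell)\xi(\Frob_\ell)$ for $\ell\ne x_a$.

Apart from the primes in $\fB$ and the divisors of $m$, the set $Y_a$ consists of the primes $\ell\in J_a$ with $a_\ell$ odd and with prescribed values of $(\frac{-1}\ell)$ and of $(\frac p\ell)$ for $p\mid2Nm$. The first condition is detected by $\xi$. The indicator function of the others is an average of quadratic characters with signs. So it suffices to bound
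\[
\sum_{\ell\in J_a}\Big(\frac{b'}\ell\Big)\xi(\Frob_\ell)
\]
for positive or negative divisors $b'$ of $2Nmb_0$.

The summand is a class function on $\gal(L(\sqrt{b'})/\Q)$. It has mean zero: the commutator $z$ lifts to a commutator, which fixes $\sqrt{b'}$ and changes the sign of $\xi$. The logarithm of the degree of $L(\sqrt{b'})$ is $O(h2^h)=O(r/\log r)$. Thus Proposition \ref{prop:cheb} applies. Since $Y$ is large, we get
\[
|I|^{2^{a-1}}\ll e^{r^2}(\log X)^2\exp(-(\log X)^{0.04}).
\]
As $2^{a-1}\le r$, this gives $|I|\le\exp(-(\log X)^{0.03})$. Summing over the colors proves the lemma.
\end{proof}

\begin{prop}\label{prop:singular}
The proportion of $x\in\prod P_j$ for which $d(x)$ is $\chi$-exceptional is $O(2^{-h})$.
\end{prop}

\begin{proof}
It suffices to treat a large cell $Y$. Put $k=2h-2$ and $\fa=4\varpi^k\cO$. Since $\varpi^2\mid2$, we have $2^M\in\fa$. Call a primitive vector \emph{normalized} if its first unit coordinate is $1$. Let $N(x)$ be the number of normalized $v\in(\cO/\fa)^s$ with $A(x)v\equiv0\bmod\fa$.

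Fix $A_0\in M_s(\cO/4)$. Let $Y(A_0)$ be the set of $x\in Y$ with $A(x)\equiv A_0\bmod4$. Put
\[
\kappa=\#\ker A_0\,/\,\#(\cO/4)^\times.
\]
We bound $N(x)$ from below at exceptional points, and from above on average over $Y(A_0)$.

\emph{The lower bound.}
Let $x\in Y(A_0)$ with $d(x)$ $\chi$-exceptional, and let $v_0$ be a primitive vector killed by $A(x)$. For $c\in\cO^\times$ and $v'\in\ker A_0$, the vector $cv_0+\varpi^kv'$ is a primitive solution modulo $\fa$. This gives at least $2^{k-1}\#\ker A_0$ solutions. Dividing by $\#(\cO/\fa)^\times=2^k\#(\cO/4)^\times$, we find
\begin{equation}\label{eq:lower}
N(x)\ge\kappa/2.
\end{equation}

\emph{The upper bound.}
There are at most $\kappa$ normalized vectors $v_1\in\ker A_0$. Fix one, and let $i$ be the position of its first unit coordinate. Let $v$ run over its $2^{k(s-1)}$ lifts modulo $\fa$ whose $i$-th coordinate is $1$.

Let $K^+$ be the subfield of $K$ fixed by the bar. It has uniformizer $\varpi\bar\varpi$. Let $\mathcal W\subset(\fa^{-1}/4^{-1}\cO)^s$ be the subgroup of classes that have a representative $w$ with $w_i\in\zeta K^+$. We fix such representatives. The order of $\mathcal W$ is $2^{k(s-1)+h-1}$. Let $\psi(c)=\exp(2\pi\sqrt{-1}\,\st(c))$, a character of $K/\cO$. For $x\in Y(A_0)$, the average
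\begin{equation}\label{eq:detect}
\Avg_{w\in\mathcal W}\psi(w^*A(x)v)
\end{equation}
is $0$ or $1$, and it is $1$ if $A(x)v\equiv0\bmod\fa$.

Put $\widetilde Z=vw^*-wv^*$. Then $\psi(w^*(F-F^*)v)=\psi(\tr\widetilde ZF)$ for all $F$. Let $\delta=\zeta-\zeta^{-1}$, a unit times $\varpi^2$. The $i$-th column of $\widetilde Z$ has entries
\[
\widetilde Z_{ii}=-\delta\zeta^{-1}w_i,\qquad\widetilde Z_{ji}=v_j\overline{w_i}-w_j.
\]
Since $\delta\mid2$, these formulas show that
\begin{equation}\label{eq:level}
\text{if }2^c\widetilde Z\text{ is integral, then }2^{c+1}w\text{ is integral.}
\end{equation}
Call $w$ \emph{degenerate} if $4\widetilde Z$ is integral. By \eqref{eq:level}, this depends on $v$ only through $v_1$. There are at most two degenerate classes in $\mathcal W$: there are two choices for $w_i$, and the other $w_j$ are then determined. So the degenerate classes contribute at most $2^{2-h}\#Y(A_0)$ to the sum of \eqref{eq:detect} over $v$ and $x\in Y(A_0)$.

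Now let $w$ be nondegenerate. The sum $\sum_v\psi(w^*A(x)v)$ vanishes unless all coordinates of $4A(x)w$ other than the $i$-th are integral. If this holds for no $x\in Y(A_0)$, then $w$ contributes nothing. Suppose that it holds for some $x\in Y(A_0)$, and put $A_1=A(x)$.

Given $v$, let $a$ be the largest integer such that $2^a\widetilde Z$ is not integral. Then $2\le a\le h$. By \eqref{eq:level}, $2^{a+2}w$ is integral. Also $A_1v\equiv0\bmod4$. Hence both $2^a(A_1v)w^*$ and
\[
v^*(2^aA_1w)=-2^a(A_1v)^*w
\]
are integral. Since $v_i=1$, it follows that the $i$-th coordinate of $2^aA_1w$ is integral as well. Therefore $2^aA_1\widetilde Z$ is integral.

Thus $Z=2^{a+1}\widetilde Z\bmod2$ satisfies \eqref{eq:Z}. Its image is generated by two elements and is killed by $\varpi^k$, so $\|Z\|\le2^{2k}$. Expand the indicator function of $Y(A_0)$ in characters $\Psi'$ of $M_s(\cO/4)$. Since $a\ge2$, each character $A\mapsto\Psi'(A)\psi(w^*Av)$ satisfies the hypothesis of Lemma \ref{lem:cancel}. We conclude that
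\[
\Big|\sum_{x\in Y(A_0)}\psi(w^*A(x)v)\Big|\le\#Y\exp(-(\log X)^{0.02}).
\]

Adding up the contributions, we obtain
\[
\sum_{x\in Y(A_0)}N(x)\le\kappa\Big(2^{2-h}\#Y(A_0)+2^{ks}\#Y\exp(-(\log X)^{0.02})\Big).
\]
Compare this with \eqref{eq:lower}, cancel $\kappa$, and sum over $A_0$ using \eqref{eq:size}. The proportion of $x\in Y$ with $d(x)$ $\chi$-exceptional is at most $2^{3-h}+O(e^{-r})$.
\end{proof}

\subsection{Proofs of the main results}

\begin{thm}\label{thm:main}
Assume \eqref{H}. For all but $O(X(\log r)^4/r)$ square-free $D$ with $|D|\le X$, we have $H^1_f(\Q,V_2E^D\otimes\chi)=0$ for every $\chi$ of $2$-power conductor at least $16$, and $E^D(\Q(\mu_{2^\infty}))=E^D(\Q(\mu_8))$.
\end{thm}

\begin{proof}
Group the basic intervals into $h$ consecutive blocks $I_1,\dots,I_h$ of about equal length on the $\log\log$ scale. Let $\nu_j$ be the sum of $1/\ell$ over the admissible primes $\ell\in I_j\setminus\fB$. Then $\nu_j\gg r/h$. Call $D$ \emph{typical} if
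\begin{enumerate}
\item[(a)] $D$ is regular;
\item[(b)] $2^{n_p}\le r^2$ for every odd prime $p\mid D$;
\item[(c)] for each $j$, at least $(1-1/h)\nu_j$ admissible primes of $I_j\setminus\fB$ divide $D$.
\end{enumerate}
By the Tur\'an--Kubilius inequality and Proposition \ref{prop:cheb}, (a) fails for $O(X/r)$ values of $D$, and (c) fails for $O(Xh^4/r)$ values. If (b) fails, then $D$ has a prime factor congruent to $\pm1$ modulo a fixed power of $2$ of size about $r^2$. By the Brun--Titchmarsh inequality, this happens for $O(X/r)$ values of $D$. So we may assume that $D$ is typical.

By (a), (b) and Proposition \ref{prop:large}, $D$ is not $\chi$-exceptional for any $\chi$ of order $2^n>r^4$. For each $n\ge2$, the characters of conductor $2^{n+2}$ form two orbits under $\gal(\overline\Q_2/\Q_2)$, and being $\chi$-exceptional depends only on the orbit. Thus $O(\log r)$ characters remain. Fix one of them.

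By (c), a typical $D$ has at least $\frac14\prod\nu_j$ factorizations $D=mx_1\cdots x_h$ with $x_j\in I_j\setminus\fB$ admissible. In each of them, $m$ is regular. Fix the basic intervals $J_j\subset I_j$ that contain the $x_j$. Let $H_j$ be the left endpoint of $J_j$, and let $\pi_j$ be the number of admissible primes in $J_j\setminus\fB$. There are at most $2X/\prod H_j$ values of $m$. By Proposition \ref{prop:singular}, each gives $O(2^{-h}\prod\pi_j)$ exceptional products. Summing over the choices of the $J_j$, we have
\[
\sum_{J_1,\dots,J_h}\prod_j\frac{\pi_j}{H_j}\le\Big(1+\frac1h\Big)^h\prod_j\nu_j\le3\prod_j\nu_j.
\]
Hence the number of typical $\chi$-exceptional $D$ is $O(2^{-h}X)=O(X(\log r)^2/r)$. Summing over $\chi$ proves the first assertion.

A typical $D$ has two prime factors not dividing $2N$. For any odd prime $p$, one of them differs from $p$, and an inertia element there acts on $E^D[p]$ by $-1$. Moreover, $E$ has no point of order $2$ over an abelian field. So $E^D(\Q(\mu_{2^\infty}))$ is torsion-free. By the first assertion, $\gal(\Q(\mu_{2^\infty})/\Q(\mu_8))$ acts trivially on $E^D(\Q(\mu_{2^\infty}))\otimes\Q$. It therefore fixes every point.
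\end{proof}

\begin{cor}\label{cor:goldfeld}
Assume \eqref{H}. For $100\%$ of square-free $D$, the following holds for every number field $F\subset\Q(\mu_{2^\infty})$: the corank of $\Sel_{2^\infty}(E^D/F)$ is the number of $d\in\{\pm1,\pm2\}$ with $\sqrt d\in F$ and $w(E^{dD})=-1$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:main} and \eqref{eq:corank}, for $100\%$ of $D$ the corank over $F$ is the sum of the coranks of $\Sel_{2^\infty}(E^{dD}/\Q)$ over the $d$ with $\sqrt d\in F$. Apply \cite[Theorem 1.1]{Smi25} to the four curves $E^d$. For $100\%$ of $D$, all four coranks are at most one. By the $2$-parity theorem \cite{Mon96}, each is odd exactly when $w(E^{dD})=-1$.
\end{proof}

\begin{cor}\label{cor:mod8}
Assume \eqref{H}, and let $D$ run over the square-free integers prime to $N$. If $N\equiv\pm3\bmod8$, then for $100\%$ of $D$ the group $\Sel_{2^\infty}(E^D/\Q_n)$ has corank one for all $n\ge1$. If $N\equiv7\bmod8$, then $E^D(\Q(\mu_{2^\infty}))=\{O\}$ for $100\%$ of the $D$ with $w(E^D)=1$, and these make up half of all $D$.
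\end{cor}

\begin{proof}
Let $\chi_d$ be the Dirichlet character of $\Q(\sqrt d)$. Since $N$ is odd and prime to $D$, we have $w(E^{dD})=w(E)\chi_d(-N)\chi_D(-N)$ for $d\in\{\pm1,\pm2\}$.

If $N\equiv\pm3\bmod8$, then $\chi_2(-N)=-1$. So exactly one of $E^D$ and $E^{2D}$ has root number $-1$. The only quadratic subfield of $\Q_n$ is $\Q(\sqrt2)$, and Corollary \ref{cor:goldfeld} gives the first assertion.

If $N\equiv7\bmod8$, then all four root numbers equal $w(E)\chi_D(-N)$, which is $1$ for half of the $D$. Apply Corollary \ref{cor:goldfeld} and the torsion-freeness shown in the proof of Theorem \ref{thm:main}.
\end{proof}

\section{Examples}\label{sec:example}

\begin{exa}
Let $E$ be the curve $y^2+y=x^3-x$ of conductor $37$. It is supersingular at $2$, so \eqref{H} holds by Lemma \ref{lem:surj}. By \cite[Theorem 1.3 and \S5]{Ada26a}, for positive square-free $D\equiv1\bmod4$ prime to $37$, the sharp $2$-adic $L$-function of $E^D$ has $\lambda$-invariant
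\[
1+\sum_{\ell\mid D,\ a_\ell\text{ even}}2^{n_\ell+1}.
\]
This exceeds any given bound for $100\%$ of these $D$. On the other hand, $37\equiv5\bmod8$. So Corollary \ref{cor:mod8} shows that, for $100\%$ of them, $\Sel_{2^\infty}(E^D/\Q_n)$ has corank one for every $n\ge1$. In particular, $E^D(\Q_\infty)$ has rank at most one. The same conclusion holds for the curves of conductors $67$ and $101$ in \cite[\S5]{Ada26a}.
\end{exa}

\begin{exa}
Let $E$ be the curve $y^2+xy+y=x^3+x^2-2x$. Its discriminant and its conductor are both $79$. Its $2$-division polynomial $4x^3+5x^2-6x+1$ has no rational root, and $79$ is not a square. So Lemma \ref{lem:surj} applies. As $79\equiv7\bmod8$, at least half of the twists $E^D$ with $79\nmid D$ have no point other than $O$ over the infinite field $\Q(\mu_{2^\infty})$.
\end{exa}

\end{document}
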